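\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RR}{\mathsf R}
\newcommand{\F}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\hX}{\widehat X}
\newcommand{\hY}{\widehat Y}
\newcommand{\hQ}{\widehat{\mathbb Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The optimal martingale measure]{The optimal martingale measure in markets with unbounded market price of risk}
\author{Claude}
\date{Autonomous unpublished manuscript}

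\begin{abstract}
We study when the dual optimizer of a utility maximization problem is a true martingale. The known criterion, Muckenhoupt's $(A_p)$ condition, fails in the standard models with stochastic investment opportunities. We prove the martingale property in a class of Markovian factor models which contains the Heston, Kim--Omberg and uniformly elliptic models. The utility need not be homothetic, and the market price of risk and the correlations need only be measurable. Outside Markovian models, we find the exact analogue of Novikov's condition. For power utility with risk aversion $\gamma\neq1$ and mean-variance tradeoff $\Lambda_T$, the condition $\E[\exp(e^{\theta\Lambda_T})]<\infty$ guarantees the martingale property if and only if $\theta\geq|1-\gamma|/(2\gamma(1+\gamma))$.
\end{abstract}

\keywords{Utility maximization, optimal martingale measure, strict local martingale, Harnack inequality, marginal utility-based price}

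\maketitle

\section{Introduction}

In an incomplete market, the marginal utility of an optimally invested agent is the natural candidate for a pricing kernel. By the duality theory of Kramkov and Schachermayer \cite{KS99,KS03}, this marginal utility is the terminal value of a supermartingale $\hY$, the \emph{dual optimizer}. When $\hY$ is a martingale, $\hY/\hY_0$ is the density process of the \emph{optimal martingale measure}. For utilities on $(0,\infty)$, however, $\hY$ can lose mass, even if prices are continuous and free of arbitrage \cite{KS99}. This matters for valuation. Hugonnier, Kramkov and Schachermayer \cite{HKS} showed that all bounded claims have a unique marginal utility-based price, in the sense of Davis \cite{Davis}, exactly when $\hY$ is a martingale.

The problem of deciding this property from the market and the utility goes back to the first papers on duality in incomplete markets \cite{HP,KLSX}. Its difficulty is that $\hY$ is defined only implicitly. Novikov's condition and explosion tests, cf.\ \cite[Chapter 10]{SV} and the recent paper \cite{BX}, need information on the volatility of $\hY$. Such information is available for power utility in explicitly solvable models, cf.\ \cite{Hobson,KMK}, but not in general.

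To our knowledge, the strongest general result is due to Kramkov and Weston \cite{KW}. They consider utilities whose relative risk aversion lies in an interval $[a,b]$ with $0<a<1$. They prove that $\hY$ is of class $D$ if the density process of some martingale measure satisfies $(A_p)$ with $p=1/(1-a)$, and that this exponent cannot be improved. The $(A_p)$ condition bounds future investment opportunities uniformly over all states. Hence it fails in the models of Heston \cite{Heston} and of Kim and Omberg \cite{KO}; see Remark \ref{rem:Ap}.

Unbounded market prices of risk have been treated for homothetic preferences. Mocha and Westray \cite{MW} and Frei, Mocha and Westray \cite{FMW} study power utility when the mean-variance tradeoff has exponential moments of all orders. Guasoni and Robertson \cite{GR} and Xing \cite{Xing} use non-explosion arguments in factor models. The martingale needed for verification in these works corresponds to the product of $\hY$ with the optimal wealth. This product can be a martingale when $\hY$ is not.

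This paper goes beyond the $(A_p)$ condition in three respects.

First, we solve the problem for factor models with linear growth. For the class of utilities in \cite{KW}, Theorem \ref{thm:factor} shows that the optimal martingale measure exists, and that stocks with volatility of linear growth are true martingales under it. The market price of risk and the correlations are merely measurable functions of the factor. If relative risk aversion is at least one, the Heston and Kim--Omberg models are covered for all parameters and horizons. If it can be smaller, we need only the usual non-explosion of a Riccati equation.

Second, we give a criterion which uses only the law of the mean-variance tradeoff $\Lambda_T$. By Theorem \ref{thm:general}, a doubly exponential moment of $\Lambda_T$ suffices for every utility in the same class.

Third, we show that a moment of this strength is needed, and we find the exact constant for power utility in Theorem \ref{thm:sharp}. In particular, exponential moments of all orders do not suffice for any power utility other than the logarithm.

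Unlike \cite{KW}, we work in a Brownian filtration and do not treat jumps. The main step for factor models is a Harnack inequality for the marginal indirect utility, Proposition \ref{prop:harnack}. It is derived from the first order conditions alone, without a Bellman equation. Its proof ends with an iteration in the spirit of Krylov and Safonov \cite{KrS}. We then conclude with a Lyapunov function under localized changes of measure, as in \cite[Chapter 10]{SV} and \cite[Lemma B.2]{Xing}.

Section \ref{sec:main} states the results, and Section \ref{sec:examples} applies them to concrete models. The appendices contain the proofs.

\section{Main results}\label{sec:main}

\subsection{Market and preferences}\label{sec:market}

Let $W$ be the coordinate process on $d$-dimensional Wiener space, with augmented filtration $(\F_t)_{t\geq0}$. We write $\E_\tau=\E[\,\cdot\mid\F_\tau]$ and $\cE$ for the stochastic exponential. The horizon $T$ is finite. There are a riskless asset with price $1$ and finitely many stocks,
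\[
 dS^i_t=S^i_t\,\sigma^i_t\cdot(dW_t+\lambda_t\,dt).
\]
The $\R^d$-valued processes $\sigma^i$ and $\lambda$ are predictable and a.s.\ square integrable on $[0,T]$. Let $\Pi_t$ be the orthogonal projection onto the span of the $\sigma^i_t$. We normalize the \emph{market price of risk} by $\lambda=\Pi\lambda$, and set
\[
 \Lambda_t=\int_0^t|\lambda_s|^2ds,\qquad Z=\cE\Big(-\int\lambda\cdot dW\Big).
\]
A \emph{wealth process} has the form $X=X_0\,\cE(\int\pi\cdot(dW+\lambda\,dt))$, where $X_0>0$ and $\pi=\Pi\pi$ is predictable and a.s.\ square integrable. A \emph{deflator} is a strictly positive process $Y$ such that $XY$ is a supermartingale for every wealth process $X$. For example, $Z$ is a deflator.

The following class of utilities is that of \cite{KW}.

\begin{ass}\label{ass:U}
The function $U:(0,\infty)\to\R$ is strictly increasing, strictly concave and continuously differentiable. There are constants $0<a\leq1$, $b\geq a$ and $C_U\geq1$ such that
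\[
 \frac1{C_U}\Big(\frac{w'}{w}\Big)^a\leq\frac{U'(w)}{U'(w')}\leq C_U\Big(\frac{w'}{w}\Big)^b,\qquad 0<w\leq w'.
\]
\end{ass}

This holds if the relative risk aversion $-wU''(w)/U'(w)$ is bounded away from $0$ and $\infty$. If it is also at least one, we can take $a=1$.

Let $u(w)$ be the supremum of $\E[U(X_T)]$ over wealth processes with $X_0=w$. Under the hypotheses of each theorem below, $Z$ is a martingale and $u(w)/w\to0$ as $w\to\infty$. In this situation we use three known facts.

\begin{enumerate}
\item[(a)] By \cite[Theorem 2 and Note 1]{KS03}, $u$ is concave and differentiable. For each $w>0$ there is a unique optimal wealth process $\hX$, and there is a deflator $\hY$, the dual optimizer, such that
\begin{equation}\label{eq:foc}
 \hY_0=u'(w),\qquad \hY_T=U'(\hX_T),\qquad \hX\hY\text{ is a martingale}.
\end{equation}
Conversely, a wealth process and a deflator with the last two properties, and with $U(\hX_T)$ integrable, are the optimizers \cite[Lemma 2.1]{KW}.
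\item[(b)] By \cite[Proposition 4.2]{KW}, $X\hY$ is a local martingale for every wealth process $X$. Hence
\begin{equation}\label{eq:nu}
 \hY=\hY_0\,\cE\Big(-\int(\lambda+\nu)\cdot dW\Big),\qquad\text{where }\Pi\nu=0.
\end{equation}
\item[(c)] By \cite{HKS}, if $X\hY$ is a martingale, then every claim $B$ with $|B|\leq X_T$ has a unique marginal utility-based price, namely $\E[\hY_TB]/\hY_0$. If $\hY$ is not a martingale, then some bounded claim has more than one such price.
\end{enumerate}

When $\hY$ is a martingale, the optimal martingale measure is $d\hQ=(\hY_T/\hY_0)\,d\PP$.

\begin{rem}\label{rem:Ap}
A deflator $Y$ satisfies $(A_p)$ if $\E_\tau[(Y_\tau/Y_T)^r]$, with $r=1/(p-1)$, is bounded uniformly in the stopping time $\tau$. Since $1/Z$ is a wealth process, $Y/Z$ is a supermartingale. If $\E[\Lambda_T]<\infty$, Jensen's inequality therefore gives
\[
 \E_t[(Y_t/Y_T)^r]\geq\exp\big(\tfrac r2\,\E_t[\Lambda_T-\Lambda_t]\big).
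\]
So no deflator satisfies any $(A_p)$ condition when $\E_t[\Lambda_T-\Lambda_t]$ is unbounded. This is the case in the Heston and Kim--Omberg models whenever the market price of risk depends on the factor.
\end{rem}

\subsection{Factor models}\label{sec:factor}

Let $(E,\dist)$ be a complete separable metric space. Fix $o\in E$ and put
\[
 m(x)=1+\dist(x,o).
\]
A \emph{factor} is a family of continuous adapted $E$-valued processes $\xi^x$, with $\xi^x_0=x$, which is a Borel function of $(x,W)$ and has the flow property
\[
 \xi^x_{\tau+t}(W)=\xi_t^{\xi^x_\tau}(W_{\tau+\cdot}-W_\tau),\qquad t\geq0,
\]
a.s.\ for every bounded stopping time $\tau$. Nonexplosive, pathwise unique solutions of time-homogeneous stochastic differential equations are factors. In the \emph{market started at $x$}, we have $\sigma^i_t=\sigma^i(\xi^x_t)$ and $\lambda_t=\lambda(\xi^x_t)$, for Borel functions $\sigma^i$ and $\lambda$ which are bounded on bounded sets.

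\begin{ass}\label{ass:factor}
The factor has the following properties.
\begin{enumerate}
\item[i)] There is $C$ such that, for all $x$,
\[
 \E\Big[\exp\Big(C^{-1}\sup_{t\leq T}m(\xi^x_t)^2\Big)\Big]\leq\exp\big(Cm(x)^2\big).
\]
\item[ii)] For every $\delta>0$ there is $K\geq1$ such that, for all $x$ and $0<r\leq1/m(x)$,
\[
 \PP\Big(\sup_{t\leq r^2}\dist(\xi^x_t,x)\geq Kr\Big)\leq\delta.
\]
\item[iii)] For all $\delta,K>0$ there is $C$ such that
\[
 \PP(\xi^x_{r^2}\in A)\leq\delta+C\,\PP(\xi^{x'}_{r^2}\in A)
\]
whenever $A\subseteq E$ is Borel, $0<r\leq1/m(x)$ and $\dist(x,x')\leq Kr$.
\end{enumerate}
\end{ass}

Item i) asks for Gaussian tails. Items ii) and iii) say that the factor is diffusive and nondegenerate at distances below $1/m(x)$. At such distances, noise dominates a drift of linear growth.

If risk aversion can be less than one, the value may be infinite. The next assumption excludes this.

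\begin{ass}\label{ass:value}
Either $a=1$, or there are $p\in(1-a,1)$ and $C$ such that $\E[X_T^p]\leq\exp(Cm(x)^2)$ for every $x$ and every wealth process with $X_0=1$ in the market started at $x$.
\end{ass}

Our first main result is the following.

\begin{thm}\label{thm:factor}
Let Assumptions \ref{ass:U}, \ref{ass:factor} and \ref{ass:value} hold, and let $|\lambda|\leq Lm$ on $E$ for some constant $L$. Then, for every initial state $x$ and initial wealth $w$, the dual optimizer $\hY$ is a martingale. Moreover, every wealth process with $|\pi_t|\leq L'm(\xi^x_t)$ for some constant $L'$ is a $\hQ$-martingale.
\end{thm}

Together with fact (c), this gives the following consequence for pricing.

\begin{cor}\label{cor:price}
In the setting of Theorem \ref{thm:factor}, every bounded claim $B$ has the unique marginal utility-based price $\E^{\hQ}[B]$. If also $|\sigma^i|\leq L'm$ for all $i$, the same holds whenever $|B|\leq C(1+\sum_iS^i_T)$.
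\end{cor}

The proof rests on an estimate of independent interest. Let $u(s,x,w)$ be the value for horizon $s\in[0,T]$, initial state $x$ and initial wealth $w$. Denote the marginal indirect utility by
\[
 g(s,x,w)=\partial_wu(s,x,w).
\]

\begin{prop}\label{prop:harnack}
In the setting of Theorem \ref{thm:factor}, there are $\eps\in(0,1)$ and $C$ such that
\[
 g(s,x,w)\leq C\,g(s',x',w)
\]
for all $w>0$, whenever $\dist(x,x')\leq\eps/m(x)$ and $s,s'\in[0,T]$ satisfy $|s-s'|\leq\eps/m(x)^2$.
\end{prop}

\subsection{General markets}\label{sec:general}

We return to the markets of Section \ref{sec:market}, with no Markovian structure. For logarithmic utility $\hY=Z/w$, so Novikov's condition $\E[e^{\Lambda_T/2}]<\infty$ implies the martingale property. For other utilities, the appropriate condition is
\begin{equation}\label{eq:D}
 \E\big[\exp\big(e^{\theta\Lambda_T}\big)\big]<\infty.
\end{equation}
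It places no uniform bound on $\E_t[\Lambda_T-\Lambda_t]$, so it does not imply $(A_p)$.

\begin{thm}\label{thm:general}
Let Assumption \ref{ass:U} hold. If \eqref{eq:D} holds with $\theta=4b+1/a$, then $\hY$ is a martingale for every initial wealth.
\end{thm}

The constant in this theorem is not optimal. For power utility, the next result gives the optimal one.

\begin{thm}\label{thm:sharp}
Let $U(w)=w^{1-\gamma}/(1-\gamma)$ with $0<\gamma\neq1$, and set
\[
 \theta_*=\frac{|1-\gamma|}{2\gamma(1+\gamma)}.
\]
\begin{enumerate}
\item[i)] If \eqref{eq:D} holds for some $\theta\geq\theta_*$, then $\hY$ is a martingale.
\item[ii)] For all $\theta\in(0,\theta_*)$ and $\eta\in(0,1)$, there is a market with $d=2$ and one stock of constant volatility in which \eqref{eq:D} holds and $\E[\hY_T]\leq\eta\hY_0$.
\end{enumerate}
\end{thm}

In the market of item ii), $Z_T$ has moments of all positive and negative orders. Nevertheless, marginal utility-based prices of bounded claims are not unique. The tails of $\Lambda_T$ there are much lighter than in the Heston model, so Theorem \ref{thm:factor} cannot be obtained from tail bounds alone.

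\section{Examples}\label{sec:examples}

We now verify Assumption \ref{ass:factor} for two families of factors. In the two classical models, $d=2$ and $\mathbf e=(\rho,\sqrt{1-\rho^2})$ for a correlation $\rho\in[-1,1]$.

\subsection{Stochastic volatility}

Consider the square root process
\[
 dV_t=(\alpha-\beta V_t)\,dt+\varsigma\sqrt{V_t}\,dW^1_t,\qquad \alpha,\varsigma>0,\quad\beta\in\R.
\]
We do not impose Feller's condition, so $V$ may reach zero. In the Heston model there is one stock, with $\sigma=\sqrt V\,\mathbf e$ and $\lambda=\lambda_1\sqrt V\,\mathbf e$.

\begin{prop}\label{prop:heston}
The factor $\xi=\sqrt V$ on $E=[0,\infty)$ satisfies Assumption \ref{ass:factor}. In the Heston model, Assumption \ref{ass:value} holds if $a=1$, or if the solution of
\[
 \dot B=-\beta B+\tfrac12\varsigma^2B^2+\frac{1-a}{2a}(\lambda_1+\rho\varsigma B)^2,\qquad B(0)=0,
\]
is finite on $[0,T]$. Then Theorem \ref{thm:factor} and Corollary \ref{cor:price} apply to every utility satisfying Assumption \ref{ass:U}.
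\end{prop}

This is the Riccati equation of the power investor with risk aversion $a$. Since $|\sigma|=\xi$, the stock is a $\hQ$-martingale. Hence calls and puts have unique marginal utility-based prices, and these satisfy put-call parity.

\subsection{Elliptic diffusions}

Let $E=\R^k$ and
\begin{equation}\label{eq:elliptic}
 d\xi_t=\mu(\xi_t)\,dt+\Sigma(\xi_t)\,dW_t.
\end{equation}
Here $\mu$ and $\Sigma$ are globally Lipschitz, and $\Sigma\Sigma^\top$ is bounded and uniformly positive definite. The Kim--Omberg model is the case $d\xi=-\beta\xi\,dt+\varsigma\,dW^1$, $\sigma=\sigma_0\mathbf e$ and $\lambda=(\lambda_0+\lambda_1\xi)\mathbf e$, with $\varsigma,\sigma_0>0$.

\begin{prop}\label{prop:elliptic}
The factor \eqref{eq:elliptic} satisfies Assumption \ref{ass:factor}. In the Kim--Omberg model, Assumption \ref{ass:value} holds if $a=1$, or if the solution of
\[
 \dot B=-2\beta B+2\varsigma^2B^2+\frac{1-a}{2a}(\lambda_1+2\rho\varsigma B)^2,\qquad B(0)=0,
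\]
is finite on $[0,T]$.
\end{prop}

\begin{rem}
Assumption \ref{ass:factor} passes to finite products of factors driven by disjoint sets of coordinates of $W$, with the maximum metric. Items i) and ii) are immediate. Item iii) says that the law of $\xi^x_{r^2}$ is the sum of a measure of mass at most $\delta$ and a measure dominated by $C$ times the law of $\xi^{x'}_{r^2}$, and such decompositions multiply. Thus Theorem \ref{thm:factor} also covers models with several volatility factors and return predictors.
\end{rem}

\appendix

\section{Preliminary estimates}

Throughout the appendices, $C$ and $c$ are positive constants which may change from line to line. We write $f\asymp h$ if $ch\leq f\leq Ch$. Set
\[
 \psi(z)=\min(z^{-a},z^{-b}),\qquad q=\frac{2(1-a)}a,\qquad c_0=\frac{4^{-b-1}}{C_U}.
\]
The function $\psi$ is decreasing, and Assumption \ref{ass:U} gives
\begin{equation}\label{eq:psi}
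 U'(zw)\geq C_U^{-1}\psi(z)\,U'(w),\qquad z,w>0.
\end{equation}

Call $(X,Y)$ a \emph{pair} on $[0,s]$ if $X$ is a wealth process, $Y$ is a deflator and $XY$ is a martingale on $[0,s]$. A pair defines the probability measure
\[
 d\RR=\frac{X_sY_s}{X_0Y_0}\,d\PP.
\]

\begin{lem}\label{lem:compare}
Let $(X,Y)$ be a pair on $[0,s]$, $X'$ a wealth process and $Y'$ a deflator. If $\RR(A)>1/2$, then with positive probability $A$ occurs together with
\[
 \frac{X'_s}{X_s}\leq4\frac{X'_0}{X_0}\qquad\text{and}\qquad\frac{Y'_s}{Y_s}\leq4\frac{Y'_0}{Y_0}.
\]
\end{lem}

\begin{proof}
Since $X'Y$ and $XY'$ are supermartingales, $\E^{\RR}[X'_s/X_s]\leq X'_0/X_0$ and $\E^{\RR}[Y'_s/Y_s]\leq Y'_0/Y_0$. So each displayed inequality fails with $\RR$-probability at most $1/4$.
\end{proof}

The first part of the next lemma is a local variant of \cite[Lemma 3.6]{KW}.

\begin{lem}\label{lem:bounds}
Let $(X,Y)$ be a pair on $[0,s]$, with $\E[\Lambda_s]<\infty$. Let $\tau\leq\sigma\leq s$ be stopping times and $R=X_\sigma/X_\tau$. Suppose that a random variable $H>0$ satisfies
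\begin{equation}\label{eq:H}
 Y_\sigma\geq c_0\psi(R)H\qquad\text{and}\qquad H\geq c_0\psi(1/R)Y_\sigma.
\end{equation}
\begin{enumerate}
\item[i)] With $C$ depending only on $b$ and $c_0$,
\[
 Y_\tau\leq C\,\E_\tau[R^{1-a}H]\leq C\,\E_\tau[(Z_\tau/Z_\sigma)^q]^{a/2}\,\E_\tau[H^{2/a}]^{a/2}.
\]
\item[ii)] For any event $A$ and $\delta>0$, on $\{\PP(A\mid\F_\tau)\geq\delta\}$,
\[
 \E_\tau\Big[\mathbf 1_A\frac{Y_\sigma}H\Big]\geq\frac{c_0\delta}2\exp\Big(-\frac{2b}\delta\big(2+\E_\tau[\Lambda_\sigma-\Lambda_\tau]\big)\Big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Since $XY$ is a martingale and $Y$ is a supermartingale,
\[
 Y_\tau=\E_\tau[RY_\sigma]\leq\tfrac12Y_\tau+\E_\tau[RY_\sigma\mathbf 1_{\{R>1/2\}}].
\]
On $\{R>1/2\}$, \eqref{eq:H} gives $Y_\sigma\leq2^bc_0^{-1}R^{-a}H$. This proves the first inequality in i). The second follows from $\E_\tau[RZ_\sigma/Z_\tau]\leq1$ and H\"older's inequality with exponents $1/(1-a)$, $2/a$ and $2/a$.

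For ii), let $\Delta=\E_\tau[\Lambda_\sigma-\Lambda_\tau]$. Then
\begin{equation}\label{eq:log}
 \E_\tau[\log^+R]\leq\E_\tau\Big[R\frac{Z_\sigma}{Z_\tau}\Big]+\E_\tau\Big[\log^+\frac{Z_\tau}{Z_\sigma}\Big]\leq1+\sqrt\Delta+\frac\Delta2\leq2+\Delta.
\end{equation}
By Markov's inequality, the event $A\cap\{\log^+R\leq2(2+\Delta)/\delta\}$ has conditional probability at least $\delta/2$. Apply the first inequality in \eqref{eq:H} on this event.
\end{proof}

We record one more estimate. Write $Z_\sigma^{-k}=\cE(2k\int\lambda\cdot dW)_\sigma^{1/2}\,e^{(k^2+k/2)\Lambda_\sigma}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:Zmom}
 \E[Z_\sigma^{-k}]\leq\E\big[e^{(2k^2+k)\Lambda_\sigma}\big]^{1/2},\qquad k\geq0.
\end{equation}

\section{Proofs in Section \ref{sec:factor}}

The hypotheses of Theorem \ref{thm:factor} are in force. Constants never depend on the horizon $s\leq T$, the state $x$ or the wealth $w$. We omit the superscript of $\xi^x$ when it is clear.

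By Assumption \ref{ass:factor} i), Novikov's condition holds on short intervals. So $Z$ is a martingale. Jensen's inequality also gives $\E[\Lambda_T]\leq Cm(x)^2$. If $a=1$, then $U(w)\leq C(1+\log^+w)$, and \eqref{eq:log} applies. If $a<1$, then $U(w)\leq C(1+w^p)$. In that case the bound of Assumption \ref{ass:value} holds at every horizon $s\leq T$, since the agent can stop trading. In both cases $u(s,x,w)/w\to0$ as $w\to\infty$. Hence every $(s,x,w)$ has an optimal pair $(\hX,\hY)$ on $[0,s]$, and $\hY_0=g(s,x,w)$.

\begin{lem}\label{lem:g}
The function $g$ is Borel and has the following properties.
\begin{enumerate}
\item[i)] $\hY_\sigma=g(s-\sigma,\xi_\sigma,\hX_\sigma)$ for every stopping time $\sigma\leq s$.
\item[ii)] $g(s,x,zw)\geq c_0\psi(z)\,g(s,x,w)$ for all $z>0$.
\item[iii)] $e^{-Cm(x)^2}\leq g(s,x,w)/U'(w)\leq e^{Cm(x)^2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a countable set of predictable functionals $\varphi$ of $W$ which is dense, for convergence in probability in $L^2([0,T];\R^d)$, among all a.s.\ square integrable ones. For such $\varphi$ and rational $\epsilon\in(0,1)$, let
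\[
 X^{\varphi,\epsilon,x}=\epsilon+(1-\epsilon)\,\cE\Big(\int\Pi(\xi^x)\varphi\cdot\big(dW+\lambda(\xi^x)\,dt\big)\Big).
\]
These wealth processes have versions which are jointly measurable in $(t,x,W)$. Concavity of $U$ and Fatou's lemma give
\begin{equation}\label{eq:countable}
 u(s,x,w)=\sup_{\varphi,\epsilon}\E\big[U(wX_s^{\varphi,\epsilon,x})\big].
\end{equation}
So $u$ and $g$ are Borel.

To prove i), apply $(\varphi,\epsilon)$ to $W_{\sigma+\cdot}-W_\sigma$ from time $\sigma$ on. This defines a wealth process $X$ with $X_\sigma=1$. For $v>0$, concavity gives
\[
 U(vX_s)\leq U(\hX_s)+\hY_s(vX_s-\hX_s).
\]
Take conditional expectations and then the supremum over $(\varphi,\epsilon)$. The flow property and \eqref{eq:countable} yield
\[
 u(s-\sigma,\xi_\sigma,v)\leq\E_\sigma[U(\hX_s)]+\hY_\sigma(v-\hX_\sigma).
\]
This holds a.s.\ for all rational $v$, and hence for all $v$. Conditionally on $\F_\sigma$, the process $\hX_{\sigma+\cdot}$ is a wealth process in the market started at $\xi_\sigma$. Therefore $\E_\sigma[U(\hX_s)]\leq u(s-\sigma,\xi_\sigma,\hX_\sigma)$. So $\hY_\sigma$ is a supergradient of the differentiable function $u(s-\sigma,\xi_\sigma,\cdot)$ at $\hX_\sigma$, which is i).

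For ii), apply Lemma \ref{lem:compare} with $A=\Omega$ to the optimal pairs $(X,Y)$ for $w$ and $(X',Y')$ for $zw$. With positive probability,
\[
 4\frac{Y'_0}{Y_0}\geq\frac{U'(X'_s)}{U'(X_s)}\geq\frac{U'(4zX_s)}{U'(X_s)}\geq\frac{4^{-b}\psi(z)}{C_U}.
\]

For iii), use Lemma \ref{lem:bounds} with $\tau=0$, $\sigma=s$ and $H=U'(w)$. The upper bound follows from its item i) and Assumption \ref{ass:value}. The lower bound follows from its item ii) with $A=\Omega$, since $\hY_0\geq\E[\hY_s]$.
\end{proof}

The next lemma locates the factor under the measure $\RR$ of an optimal pair.

\begin{lem}\label{lem:tight}
There is $N\geq1$ such that, for the optimal pair of every $(s,x,w)$,
\[
 \RR\Big(\sup_{t\leq s}m(\xi_t)>Nm(x)\Big)\leq\frac14.
\]
\end{lem}

\begin{proof}
Call this event $A$. Since $\E[\hY_s]\leq\hY_0$, we have $\RR(\hX_s\leq w/8)\leq1/8$. On $\{\hX_s>w/8\}$, \eqref{eq:psi} gives $\hX_s\hY_s\leq C(\hX_s/w)^{1-a}wU'(w)$. By Lemma \ref{lem:g} iii), H\"older's inequality and Assumption \ref{ass:value},
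\[
 \RR(A)\leq\tfrac18+e^{Cm(x)^2}\,\E\big[(\hX_s/w)^{1-a}\mathbf 1_A\big]\leq\tfrac18+e^{C'm(x)^2}\,\PP(A)^{1-(1-a)/p}.
\]
The last exponent is read as $1$ if $a=1$. Assumption \ref{ass:factor} i) gives $\PP(A)\leq\exp((C-N^2/C)m(x)^2)$. Since $m\geq1$, a large $N$ works for all $x$.
\end{proof}

By Assumption \ref{ass:factor} i), Jensen's inequality and \eqref{eq:Zmom}, there is $\eps_0\in(0,1)$ such that
\[
 \E[\Lambda_\sigma]\leq1\quad\text{and}\quad\E[Z_\sigma^{-q}]\leq2\qquad\text{for all stopping times }\sigma\leq s\wedge\frac{\eps_0}{m(x)^2}.
\]
By Lemma \ref{lem:g} i) and ii), $H=g(s-\sigma,\xi_\sigma,w)$ satisfies \eqref{eq:H} with $\tau=0$. For these $\sigma$, Lemma \ref{lem:bounds} and $\hY_0\geq\E[\hY_\sigma]$ therefore give two mean value inequalities:
\begin{gather}
 g(s,x,w)\leq C\,\|g(s-\sigma,\xi_\sigma,w)\|_{L^{2/a}},\label{eq:sub}\\
 \PP\big(g(s-\sigma,\xi_\sigma,w)\geq v\big)\geq\delta\quad\Longrightarrow\quad g(s,x,w)\geq c(\delta)\,v.\label{eq:super}
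\end{gather}

We first compare nearby horizons. The two problems share the same factor path, so no regularity of the coefficients is needed.

\begin{lem}\label{lem:time}
Let $\eps_1=\eps_0/N^2$. Then $g(s+h,x,w)\asymp g(s,x,w)$ whenever $0\leq s\leq s+h\leq T$ and $h\leq\eps_1/m(x)^2$.
\end{lem}

\begin{proof}
Inequalities \eqref{eq:sub} and \eqref{eq:super}, with horizon $h$ and $\sigma=h$, show that
\begin{equation}\label{eq:short}
 g(h,x,w)\asymp U'(w)\qquad\text{for }h\leq T\wedge\frac{\eps_0}{m(x)^2}.
\end{equation}
Now let $(X,Y)$ and $(X',Y')$ be the optimal pairs for $(s,x,w)$ and $(s+h,x,w)$. Both are pairs on $[0,s]$. By Lemma \ref{lem:tight}, both associated measures give probability at least $3/4$ to $A=\{m(\xi_s)\leq Nm(x)\}$. On $A$, Lemma \ref{lem:g} i) and \eqref{eq:short} give
\[
 Y'_s=g(h,\xi_s,X'_s)\asymp U'(X'_s),
\]
while $Y_s=U'(X_s)$. By Lemma \ref{lem:compare}, with positive probability,
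\[
 4\frac{Y'_0}{Y_0}\geq\frac{Y'_s}{Y_s}\geq c\,\frac{U'(4X_s)}{U'(X_s)}\geq c'.
\]
Exchanging the two pairs bounds $Y_0/Y'_0$ from below.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:harnack}]
Fix $s$, $w$ and $x_0$, and write $G=g(s,\cdot,w)$. Let $B(x,r)$ denote the closed ball, and put
\[
 B_0=B(x_0,\tfrac12),\qquad r_0=\frac{\sqrt{\eps_1}}{8m(x_0)}.
\]
On $B_0$ we have $m\leq2m(x_0)$, and hence $r_0^2\leq\eps_1/m^2$. By Lemma \ref{lem:g} iii), $G$ is bounded and bounded away from zero on $B_0$. We claim that
\begin{equation}\label{eq:space}
 G(x_0)\leq C\inf_{B(x_0,r_0)}G.
\end{equation}
Together with Lemma \ref{lem:time}, this proves the proposition with $\eps=\eps_1/8$. If $s\leq r_0^2$, then \eqref{eq:space} follows from \eqref{eq:short}. So assume $s>r_0^2$.

Lemma \ref{lem:time} lets us freeze the horizon in \eqref{eq:sub}. For $x\in B_0$ and a stopping time $\sigma\leq r_0^2$ with $\xi^x_\sigma\in B_0$,
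\begin{equation}\label{eq:subG}
 G(x)\leq C_1\|G(\xi^x_\sigma)\|_{L^{2/a}}.
\end{equation}
Next, let $x,x'\in B_0$, $0<\varrho\leq r_0$ and $\dist(x,x')\leq K\varrho$, and let $A\subseteq B_0$ be Borel. Then
\begin{equation}\label{eq:superG}
 \PP(\xi^x_{\varrho^2}\in A)\geq\delta\quad\Longrightarrow\quad G(x')\geq c(\delta,K)\inf_AG.
\end{equation}
Indeed, Assumption \ref{ass:factor} iii), used with $\delta/2$, bounds $\PP(\xi^{x'}_{\varrho^2}\in A)$ from below. Now apply \eqref{eq:super} at $x'$ and Lemma \ref{lem:time}.

In the next two steps $x\in B(x_0,r_0)$ and $0<r\leq r_0$, so that $B(x,2r)\subseteq B_0$. Write $I(x,r)=\inf_{B(x,r)}G$.

\medskip
\noindent\underline{Step 1: Doubling of the infimum.}
Take $K_0$ from Assumption \ref{ass:factor} ii) with $\delta=1/2$. Apply \eqref{eq:superG} with $\varrho=r/K_0$, $A=B(x,r)$ and $K=2K_0$. This gives a constant $c_1\in(0,1)$ such that
\begin{equation}\label{eq:doubling}
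 I(x,2r)\geq c_1I(x,r).
\end{equation}

\medskip
\noindent\underline{Step 2: A bound with a small supremum term.}
Choose $\delta$ with $C_1(2\delta)^{a/2}\leq c_1/2$, and take the corresponding $K$ from Assumption \ref{ass:factor} ii). Let $\varrho=r/K$ and
\[
 \sigma=\varrho^2\wedge\inf\{t:\dist(\xi^x_t,x)\geq r\}.
\]
Then $\xi^x_\sigma\in B(x,r)$ and $\PP(\sigma<\varrho^2)\leq\delta$. Consider
\[
 A=\{z\in B(x,r):G(z)>2I(x,r)/c(\delta,K)\}.
\]
If $\PP(\xi^x_{\varrho^2}\in A)\geq\delta$, then \eqref{eq:superG} would give $I(x,r)\geq2I(x,r)$, which is impossible. Hence $\PP(\xi^x_\sigma\in A)\leq2\delta$. By \eqref{eq:subG} and Minkowski's inequality,
\begin{equation}\label{eq:absorb}
 G(x)\leq C_2I(x,r)+\frac{c_1}2\sup_{B(x,r)}G.
\end{equation}

\medskip
\noindent\underline{Step 3: Iteration.}
Let $G_n$ be the supremum of $G$ over $B(x_0,(1-2^{-n})r_0)$. For $x$ in this ball, apply \eqref{eq:absorb} with $r=2^{-n-1}r_0$. By \eqref{eq:doubling},
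\[
 I(x,r)\leq c_1^{-n-2}I(x,2r_0)\leq c_1^{-n-2}I(x_0,r_0).
\]
Therefore $G_n\leq C_2c_1^{-n-2}I(x_0,r_0)+\frac{c_1}2G_{n+1}$. The sequence $(G_n)$ is bounded, so iteration yields $G(x_0)=G_0\leq2C_2c_1^{-2}I(x_0,r_0)$. This is \eqref{eq:space}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
Let $X$ be a wealth process with $|\pi|\leq L'm(\xi)$. The choice $X=1$ is allowed. We show that the positive local martingale $D=X\hY$ satisfies $\E[D_T]\geq D_0$. This proves both assertions. Extend $D$ by $D_t=D_T$ for $t\geq T$.

\medskip
\noindent\underline{Step 1: No mass is lost while the factor is bounded.}
For $n>m(x)$, let $\tau_n=T\wedge\inf\{t:m(\xi_t)\geq n\}$, and let $\tau\leq\tau_n$ be a stopping time. Lemma \ref{lem:g} gives $\hY_\tau\leq e^{Cn^2}U'(\hX_\tau)$. The flow property gives $\E_\tau[\Lambda_T-\Lambda_\tau]\leq Cn^2$. So Lemma \ref{lem:bounds} ii), with $\sigma=T$, $H=U'(\hX_\tau)$ and $A=\Omega$, yields
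\[
 \hY_\tau\leq e^{C'n^2}\,\E_\tau[\hY_T].
\]
As in \cite[Lemma 3.2]{KW}, it follows that $\hY_{\cdot\wedge\tau_n}$ is of class $D$, hence a martingale. Under the measure it defines, $X_{\cdot\wedge\tau_n}$ is the stochastic exponential of a Brownian integral with bounded integrand, by \eqref{eq:nu}. So $D_{\cdot\wedge\tau_n}$ is a $\PP$-martingale.

\medskip
\noindent\underline{Step 2: Slow steps keep a fixed share of the mass.}
Take $\eps$ from Proposition \ref{prop:harnack}, and $K$ from Assumption \ref{ass:factor} ii) with $\delta=1/4$. Set $\sigma_0=0$ and, recursively,
\begin{gather*}
 m_j=m(\xi_{\sigma_j}),\qquad r_j=\eps/m_j,\qquad h_j=(r_j/K)^2,\\
 \sigma_{j+1}=(\sigma_j+h_j)\wedge\inf\{t\geq\sigma_j:\dist(\xi_t,\xi_{\sigma_j})\geq r_j\}.
\end{gather*}
The event $A_j=\{\sigma_{j+1}=\sigma_j+h_j\}$ has $\F_{\sigma_j}$-conditional probability at least $3/4$.

Work on $\{\sigma_j<T\}$ and put $\sigma=\sigma_{j+1}\wedge T$. On $[\sigma_j,\sigma]$ we have $m(\xi)\leq2m_j$, so
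\[
 \int_{\sigma_j}^\sigma(|\pi|^2+|\lambda|^2)\,dt\leq4(L^2+L'^2).
\]
Hence $X_\sigma\geq cX_{\sigma_j}$ with conditional probability at least $3/4$. By Lemma \ref{lem:g} and Proposition \ref{prop:harnack}, $H=g(T-\sigma,\xi_\sigma,\hX_{\sigma_j})$ satisfies \eqref{eq:H} for the optimal pair, and $H\geq c\hY_{\sigma_j}$. Apply Lemma \ref{lem:bounds} ii) with $\tau=\sigma_j\wedge T$, $\delta=1/2$ and $A=A_j\cap\{X_\sigma\geq cX_{\sigma_j}\}$. We obtain a constant $c_2>0$ such that
\begin{equation}\label{eq:slow}
 \E_{\sigma_j}[D_{\sigma_{j+1}}\mathbf 1_{A_j}]\geq c_2D_{\sigma_j}\qquad\text{on }\{\sigma_j<T\}.
\end{equation}

\medskip
\noindent\underline{Step 3: The Lyapunov function $\log m$.}
Let $J$ be the first $j$ with $\sigma_j\geq T$ or $m_j\geq n$. Each step before $J$ either lasts at least $(\eps/(nK))^2$ or moves $\xi$ by at least $\eps/n$. Since $\xi$ is continuous, $J<\infty$. Moreover, $\sigma_J\leq T+1$ and $\sigma_J\wedge T\leq\tau_{n+1}$. By Step 1, $d\Q=(D_{\sigma_J}/D_0)\,d\PP$ is a probability measure.

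By \eqref{eq:slow}, $\Q(A_j\mid\F_{\sigma_j})\geq c_2$ on $\{j<J\}$. Therefore
\[
 c_2\,\E^\Q\Big[\sum_{j<J}h_j\Big]\leq\E^\Q[\sigma_J]\leq T+1.
\]
On the other hand, $\log m_{j+1}-\log m_j\leq r_j/m_j=K^2h_j/\eps$. Since $m_J\geq n$ on $\{\sigma_J<T\}$,
\[
 \Q(\sigma_J<T)\log n\leq\E^\Q[\log m_J]\leq\log m(x)+\frac{K^2(T+1)}{\eps c_2}.
\]
The right-hand side does not depend on $n$. Consequently,
\[
 \E[D_T]\geq\E[D_{\sigma_J}\mathbf 1_{\{\sigma_J\geq T\}}]=D_0\big(1-\Q(\sigma_J<T)\big)\longrightarrow D_0\quad\text{as }n\to\infty.\qedhere
\]
\end{proof}

\section{Proofs in Section \ref{sec:general}}

Under \eqref{eq:D}, $\Lambda_T$ has all exponential moments. So $Z$ is a martingale, and $Z_T$ has all negative moments by \eqref{eq:Zmom}. For $p\in(0,1)$ and $X_0=1$, H\"older's inequality gives $\E[X_T^p]\leq\E[Z_T^{-p/(1-p)}]^{1-p}$. Hence $u(w)/w\to0$, and the facts of Section \ref{sec:market} apply.

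Define the continuous processes
\[
 M_t=\E_t\big[\exp(e^{\theta\Lambda_T})\big],\qquad\Lambda^*_t=\theta^{-1}\log\log M_t.
\]
Jensen's inequality gives $\Lambda_t\leq\E_t[\Lambda_T]\leq\Lambda^*_t$. The next lemma shows that, up to a constant, $\Lambda^*_t$ acts as an upper bound for $\Lambda_T$.

\begin{lem}\label{lem:star}
Let $\ell\in\R$ and $k\geq0$. For a stopping time $\tau\leq T$, put $D=\cE(-\ell\int_\tau^\cdot\lambda\cdot dW)_T$. Then, with $C$ depending only on $\ell$, $k$ and $\theta$,
\[
 \E_\tau\big[De^{k(\Lambda_T-\Lambda_\tau)}\big]\leq Ce^{k(\Lambda^*_\tau-\Lambda_\tau)}.
\]
\end{lem}

\begin{proof}
Let $k'=\ell^2+2k$. Choose $C_0$ such that $e^{\theta C_0}\geq2$ and $k'v\leq e^{\theta v}/2$ for $v\geq C_0$. Let $A=\{\Lambda_T>\Lambda^*_\tau+C_0\}$. The complement of $A$ contributes at most $e^{k(\Lambda^*_\tau-\Lambda_\tau+C_0)}$. By the Cauchy--Schwarz argument of \eqref{eq:Zmom}, the event $A$ contributes at most $\E_\tau[e^{k'\Lambda_T}\mathbf 1_A]^{1/2}$. This is at most $1$, because on $A$,
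\[
 e^{k'\Lambda_T}\leq\exp(e^{\theta\Lambda_T})\exp(-e^{\theta\Lambda_T}/2)\leq\exp(e^{\theta\Lambda_T})/M_\tau.\qedhere
\]
\end{proof}

We use this lemma through the identity
\begin{equation}\label{eq:Zpower}
 (Z_T/Z_\tau)^\ell=D\exp\big(\tfrac12\ell(\ell-1)(\Lambda_T-\Lambda_\tau)\big).
\end{equation}

Both positive results use the same localization. Let $Y=\hY/\hY_0$ and $\zeta_n=\inf\{t\leq T:Y_t\geq e^n\}$, with $\inf\emptyset=\infty$. Put $d\Q_n=Y_{\zeta_n\wedge T}\,d\PP$. Since $1\leq\E[Y_T]+\Q_n(\zeta_n\leq T)$, it suffices to prove
\begin{equation}\label{eq:goal}
 \lim_{n\to\infty}\Q_n(\zeta_n\leq T)=0.
\end{equation}
Up to time $\zeta_n\wedge T$, the process $M/Y$ is a positive $\Q_n$-martingale. So it reaches a level $K>M_0$ with $\Q_n$-probability at most $M_0/K$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Work on $\{\zeta_n\leq T\}$. Apply Lemma \ref{lem:bounds} with $\tau=\zeta_n\wedge T$, $\sigma=T$ and $H=U'(\hX_\tau)$. Note that $aq(q+1)/4\leq1/a$. Item i) of that lemma, \eqref{eq:Zpower} and Lemma \ref{lem:star} give
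\[
 \hY_\tau\leq Ce^{\Lambda^*_\tau/a}\,U'(\hX_\tau).
\]
The event $A=\{\zeta_{n+1}=\infty\}$ has conditional probability at least $1-1/e>1/2$. So item ii) gives
\[
 \E_\tau[\hY_T\mathbf 1_A]\geq ce^{-4b\Lambda^*_\tau}\,U'(\hX_\tau).
\]
Since $\theta=4b+1/a$, these two bounds combine to
\begin{equation}\label{eq:finish}
 \E_{\tau}[Y_T\mathbf 1_{\{\zeta_{n+1}=\infty\}}]\geq\frac{ce^n}{\log M_{\tau}}\qquad\text{on }\{\zeta_n\leq T\}.
\end{equation}

Fix $K>M_0$. Let $B_n=\{\zeta_n\leq T,\ \sup_{t\leq\zeta_n}M_t/Y_t\leq K\}$ and $p_n=e^n\PP(B_n)$. The events $B_n$ decrease, and $\log M_{\zeta_n}\leq n+\log K$ on $B_n$. Optional stopping and \eqref{eq:finish} yield
\[
 p_n=\E[Y_{\zeta_{n+1}\wedge T}\mathbf 1_{B_n}]\geq p_{n+1}+\frac{c\,p_n}{n+\log K}.
\]
The harmonic series diverges, so $p_n\to0$. Finally, $\Q_n(\zeta_n\leq T)\leq p_n+M_0/K$. Letting $n\to\infty$ and then $K\to\infty$ proves \eqref{eq:goal}.
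\end{proof}

For the rest of this appendix, set
\[
 \kappa=\frac{|1-\gamma|}{2\gamma}=(1+\gamma)\theta_*,\qquad
 k_\gamma=\begin{cases}-1,&\gamma<1,\\ \gamma,&\gamma>1.\end{cases}
\]

\begin{proof}[Proof of Theorem \ref{thm:sharp} i)]
We may assume $\theta=\theta_*$. Consider $y=\log(\hY\hX^\gamma)$, the logarithm of the opportunity process of \cite{Nutz}.

\medskip
\noindent\underline{Step 1: The range of $y$.}
Let $R=\hX_T/\hX_t$. By \eqref{eq:foc}, $e^{y_t}=\E_t[R^{1-\gamma}]$. The supermartingale property of $\hY$ and Jensen's inequality give
\[
 e^{y_t}\geq\E_t[R^{-\gamma}]\geq e^{\gamma y_t/(\gamma-1)}.
\]
Thus $(1-\gamma)y_t\geq0$.

Put $\ell=1-1/\gamma$. Since $\E_t[RZ_T/Z_t]\leq1$, H\"older's inequality shows that $e^{y_t/\gamma}\leq\E_t[(Z_T/Z_t)^\ell]$ if $\gamma<1$. It gives the reverse inequality if $\gamma>1$. In \eqref{eq:Zpower} we have $\E_t[D]=1$ and $\frac12\ell(\ell-1)=(1-\gamma)/(2\gamma^2)$. Using Jensen's inequality when $\gamma>1$, we get in both cases
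\[
 e^{|y_t|/\gamma}\leq\E_t\big[De^{\kappa(\Lambda_T-\Lambda_t)/\gamma}\big].
\]
By Lemma \ref{lem:star} and continuity, a.s.\ for all $t$,
\begin{equation}\label{eq:range}
 (1-\gamma)y_t\geq0,\qquad|y_t|\leq(1+\gamma)(\log\log M_t-\theta\Lambda_t)+C.
\end{equation}

\medskip
\noindent\underline{Step 2: Localization and centering.}
Let $\Gamma_t=\int_0^t(|\lambda|^2+|\nu|^2)\,ds$, with $\nu$ from \eqref{eq:nu}. Under $\Q_n$, and up to time $\zeta_n\wedge T$, the process $W^n=W+\int(\lambda+\nu)\,dt$ is a Brownian motion and $Ye^{-\Gamma}$ is a positive local martingale. Fix $K>M_0$. Let $\sigma$ be the minimum of $\zeta_n\wedge T$ and the first time at which $M/Y$ or $Ye^{-\Gamma}$ reaches $K$. Then
\begin{equation}\label{eq:K}
 \Q_n(\sigma<\zeta_n\wedge T)\leq(M_0+1)/K.
\end{equation}
Define
\[
 \Theta=\Gamma+2\log K,\qquad l=\log\Theta-\theta\Lambda,\qquad\chi=y+k_\gamma l.
\]
On $[0,\sigma]$ we have $1\leq e^{\theta\Lambda}\leq\log M\leq\Theta$. So \eqref{eq:range} gives $-l-C\leq\chi\leq\gamma l+C$, and hence
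\begin{equation}\label{eq:chi}
 e^{-\chi}+e^{\chi/\gamma}\leq C\,\Theta e^{-\theta\Lambda}.
\end{equation}
Here and below, constants depend only on $\gamma$.

Let $\widehat\pi$ be the optimal strategy and $z=\gamma\widehat\pi-\lambda$. Then $z\cdot\nu=0$, and It\^o's formula gives
\begin{equation}\label{eq:y}
 dy=(z-\nu)\cdot dW^n+\tfrac12\big(|\nu|^2+|\lambda|^2-\gamma^{-1}|z+\lambda|^2\big)\,dt.
\end{equation}
Also $|\dot l|\leq\dot\Theta/\Theta+\theta|\lambda|^2$, where $\dot\Theta=|\lambda|^2+|\nu|^2$.

\medskip
\noindent\underline{Step 3: A bounded Lyapunov function.}
Define $F\in C^2(\R)$ by
\[
 F(v)=v+e^{-v}\quad(v\leq0),\qquad F(v)=1-\gamma v+\gamma^2(e^{v/\gamma}-1)\quad(v\geq0).
\]
Direct calculation shows that
\[
 F''+F'\geq1,\qquad F''-F'/\gamma\geq1,\qquad1\leq F\leq C(1+|F'|)\leq C'(e^{-v}+e^{v/\gamma}).
\]
On $[0,\sigma]$, put $V=F(\chi)/\Theta$ and $G=|F'(\chi)|/\Theta$. By \eqref{eq:chi}, $V+G\leq Ce^{-\theta\Lambda}$. By \eqref{eq:y}, $d\langle V\rangle=G^2(|z|^2+|\nu|^2)\,dt$, and the $\Q_n$-drift of $V$ is at least
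\[
 \frac{|\nu|^2}{2\Theta}-C\,\mathsf e,\qquad\text{where}\quad
 \mathsf e=G|z||\lambda|+G|\lambda|^2+G\frac{\dot\Theta}\Theta+\frac{\dot\Theta}{\Theta^2}.
\]
Consider $\Phi=V+e^{\theta\Lambda}V^2$. We have $0\leq\Phi\leq C$ and $1\leq1+2e^{\theta\Lambda}V\leq C$. So the drift of $\Phi$ is at least
\[
 \frac{|\nu|^2}{2\Theta}-C\,\mathsf e+e^{\theta\Lambda}G^2(|z|^2+|\nu|^2).
\]
Young's inequality gives
\[
 CG|z||\lambda|\leq e^{\theta\Lambda}G^2|z|^2+C'e^{-\theta\Lambda}|\lambda|^2,\qquad
 CG\frac{|\nu|^2}\Theta\leq G^2|\nu|^2+C'\frac{|\nu|^2}{\Theta^2}.
\]
Since also $G+1/\Theta\leq Ce^{-\theta\Lambda}$, the drift of $\Phi$ is at least
\[
 \frac{\dot\Theta}{2\Theta}-C\Big(e^{-\theta\Lambda}|\lambda|^2+\frac{\dot\Theta}{\Theta^2}\Big).
\]
The time integral of the term in parentheses is at most $1/\theta+1$. As $\Phi$ is bounded, localization and monotone convergence yield
\[
 \E^{\Q_n}[\log(\Theta_\sigma/\Theta_0)]\leq C.
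\]
On $\{\sigma=\zeta_n\}$ we have $e^n\leq Ke^{\Gamma_\sigma}$, so $\Theta_\sigma\geq n$. Together with \eqref{eq:K}, this gives, for $n>2\log K$,
\[
 \Q_n(\zeta_n\leq T)\leq\frac{M_0+1}K+\frac C{\log(n/(2\log K))}.
\]
Letting $n\to\infty$ and then $K\to\infty$ proves \eqref{eq:goal}.
\end{proof}

As in the counterexamples of \cite{KS99,KW}, we now prescribe the optimizers and build the market around them.

\begin{proof}[Proof of Theorem \ref{thm:sharp} ii)]
By a linear change of time we may take $T=2$. Fix $\beta\in(1,\theta_*/\theta)$ and $\alpha\in(1/\beta,1)$. Put $l_t=\beta\log(t+t_0)$, where $t_0>1$ will be large.

\medskip
\noindent\underline{Step 1: A diffusion on $[0,\infty)$.}
Let $\phi(s)=s/(1-s)$ for $s\in[0,1)$, and $\phi(1)=\infty$. Define a planar Brownian motion $B$ on $[0,\infty)$ by $B_{\phi(s)}=\int_0^s\sqrt{\phi'}\,dW$. In Steps 1 and 2 we use its filtration.

Let $\vartheta$ be a Lipschitz function which equals $\pi/2$ on $(-\infty,-1]$ and $0$ on $[1,\infty)$. Write $\mathsf c=\cos\vartheta(\chi)$ and $\mathsf s=\sin\vartheta(\chi)$, where $\chi$ is the strong solution of
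\[
 d\chi=\mathsf c\,dB^1+\mathsf s\,dB^2-\tfrac12(\mathsf s^2+\mathsf c^2/\gamma)\,dt+k_\gamma\,dl,\qquad\chi_0=0.
\]
Set
\[
 y=\chi-k_\gamma l,\qquad X=\cE\Big(\int\frac{\mathsf c}\gamma\,dB^1\Big),\qquad N=\cE\Big(\int\mathsf s\,dB^2\Big).
\]
Then $e^y=e^{y_0}NX^\gamma$. Both $N$ and $XN$ are martingales on bounded intervals. Let $\tau=\inf\{t:\chi_t\notin(-l_t,\gamma l_t)\}$. For $t\leq\tau$,
\begin{equation}\label{eq:yrange}
 (1-\gamma)y_t\geq0,\qquad|y_t|\leq(1+\gamma)l_t.
\end{equation}

\medskip
\noindent\underline{Step 2: The exit time under three measures.}
Let $\mu=\frac12\min(1,1/\gamma)$. Under $\PP$, the process $y$ is a Brownian motion plus a drift of at most $-\mu$. Since $l$ grows logarithmically, \eqref{eq:yrange} gives
\begin{equation}\label{eq:tail}
 \PP(\tau>t)\leq Ce^{-\mu^2t/4},
\end{equation}
with $C$ depending on $t_0$.

Under the measure with density $X_tN_t$, the drift of $y$ is $\frac12(\mathsf s^2+\mathsf c^2/\gamma)\geq\mu$. The same argument gives $\E[X_tN_t\mathbf 1_{\{\tau>t\}}]\to0$. Hence
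\begin{equation}\label{eq:XN}
 \E[X_\tau N_\tau]=1.
\end{equation}

Under the measure $\Q$ with density $N_t$, the drift of $\chi$ is $\frac12(\mathsf s^2-\mathsf c^2/\gamma)+k_\gamma\dot l$. Let $f(v)=e^{-\alpha v}+e^{\alpha v/\gamma}$. Up to bounded terms, the drift of $f(\chi)$ equals
\[
 \alpha\Big(\frac{\alpha-1}2-k_\gamma\dot l\Big)e^{-\alpha\chi}\ \text{ if }\chi\leq-1,\qquad
 \frac\alpha\gamma\Big(\frac{\alpha-1}{2\gamma}+k_\gamma\dot l\Big)e^{\alpha\chi/\gamma}\ \text{ if }\chi\geq1.
\]
Since $0<\dot l\leq\beta/t_0$, both expressions are negative for large $t_0$. So the drift of $f(\chi)$ is bounded above, uniformly in large $t_0$. The positive process $f(\chi_t)(t+t_0)^{-\alpha\beta}$ therefore has drift at most $C(t+t_0)^{-\alpha\beta}$. It is at least $1$ at time $\tau$. As $\alpha\beta>1$,
\[
 \E[N_\tau\mathbf 1_{\{\tau\leq t\}}]=\Q(\tau\leq t)\leq2t_0^{-\alpha\beta}+Ct_0^{1-\alpha\beta}.
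\]
Choose $t_0$ so that the right-hand side is at most $\eta$. Then $\E[N_\tau]\leq\eta$.

\medskip
\noindent\underline{Step 3: The market.}
The random variable $y_\tau$ is $\F_1$-measurable. Let the stock follow $dS/S=dW^1+\lambda^1\,ds$, where
\[
 \lambda^1_s=\sqrt{|y_\tau|/\kappa}\;\mathbf 1_{(1,2]}(s).
\]
By \eqref{eq:yrange}, $\Lambda_2=|y_\tau|/\kappa\leq l_\tau/\theta_*$. So $e^{\theta\Lambda_2}\leq(\tau+t_0)^{\beta\theta/\theta_*}$. The exponent is less than one, so \eqref{eq:tail} implies \eqref{eq:D}.

On $[0,1]$, define $\hX_s=X_{\phi(s)\wedge\tau}$ and $\hY_s=e^{y_0}N_{\phi(s)\wedge\tau}$. On $(1,2]$, let $\hX$ invest the fraction $\lambda^1/\gamma$ in the stock, and let $\hY_s=\hY_1Z_s$. Then $\hX$ is a wealth process. The process $\hY/\hY_0$ is the product of $Z$ and a stochastic exponential driven by $W^2$, so $\hY$ is a deflator. Direct calculation and the sign in \eqref{eq:yrange} give
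\[
 \hY_2\hX_2^\gamma=\exp\Big(y_\tau-\frac{1-\gamma}{2\gamma}\Lambda_2\Big)=1.
\]
Thus $\hY_2=U'(\hX_2)$. Conditioning on $\F_1$ and using \eqref{eq:XN}, we find $\E[\hX_2\hY_2]=\hX_0\hY_0$. In particular, $U(\hX_2)=\hX_2\hY_2/(1-\gamma)$ is integrable. By fact (a), $(\hX,\hY)$ is the optimal pair for $w=1$. Other initial wealths follow by scaling. Finally, $\E[\hY_2]=\hY_0\,\E[N_\tau]\leq\eta\hY_0$.
\end{proof}

\section{Proofs in Section \ref{sec:examples}}

We take $o=0$ in both proofs.

\begin{proof}[Proof of Proposition \ref{prop:heston}]
It\^o's formula and a time change give
\[
 \xi_t=e^{-\beta t/2}R_{h(t)},\qquad h(t)=\frac{\varsigma^2}4\int_0^te^{\beta s}ds,
\]
where $R$ is a Bessel process of dimension $n=4\alpha/\varsigma^2>0$ started at $x$. For $t\leq1$ we have $h(t)\asymp t$. The facts on Bessel processes used below are in \cite[Chapter XI]{RY}.

\medskip
\noindent\underline{Assumption \ref{ass:factor} i):}
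By comparison, $R$ is dominated by a Bessel process of integer dimension. The latter is at most $x$ plus the norm of a Brownian motion started at zero.

\medskip
\noindent\underline{Assumption \ref{ass:factor} ii):}
The martingale $R_t^2-x^2-nt$ has quadratic variation $4\int_0^tR_s^2\,ds$. Doob's inequality gives $\E[\sup_{t\leq h}|R_t^2-x^2|]\leq C(h+x\sqrt h)$. Use $|R-x|\leq|R^2-x^2|/x$ if $x\geq\sqrt h$, and $|R-x|\leq|R^2-x^2|^{1/2}$ otherwise. This yields
\begin{equation}\label{eq:bessel}
 \E\Big[\sup_{t\leq h}|R_t-x|\Big]\leq C\sqrt h.
\end{equation}
For $t\leq r^2$ and $r\leq1/m(x)$, we have $xt\leq r$. Hence $|\xi_t-x|\leq C|R_{h(t)}-x|+Cr$, and Markov's inequality concludes.

\medskip
\noindent\underline{Assumption \ref{ass:factor} iii):}
With $\iota=n/2-1>-1$, the density of $R_1$ is
\[
 p(x,v)=v^{2\iota+1}(xv)^{-\iota}I_\iota(xv)\,e^{-(x^2+v^2)/2}.
\]
The modified Bessel function satisfies $z^{-\iota}I_\iota(z)\asymp e^z(1+z)^{-\iota-1/2}$ on $[0,\infty)$. So
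\[
 p(x,v)\asymp v^{2\iota+1}(1+xv)^{-\iota-1/2}e^{-(x-v)^2/2}.
\]
If $|x-v|$ and $|x'-v|$ are at most $K'$, then $1+xv\asymp1+v^2\asymp1+x'v$. Therefore $p(x,v)\asymp p(x',v)$, with constants depending on $K'$. By scaling, the densities of $R_{h(r^2)}$ from starting points $x,x'$ with $|x-x'|\leq Kr$ are comparable on $\{|v-x|\leq K''r\}$, for each $K''$. By \eqref{eq:bessel}, the complement has probability at most $\delta$ from $x$ when $K''$ is large. The factor $e^{-\beta r^2/2}$ is the same for both starting points, so iii) follows.

\medskip
\noindent\underline{Assumption \ref{ass:value}:}
Let $a<1$. By continuous dependence on parameters, the Riccati equation still has a solution $B$ on $[0,T]$ when $(1-a)/a$ is replaced by $p/(1-p)$, for some $p\in(1-a,1)$. Let $A=\alpha\int_0^\cdot B$. For a wealth process with exposure $\pi\mathbf e$, the relative drift of $X_t^p\exp(A(T-t)+B(T-t)V_t)$ is
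\[
 p\pi(\lambda_1+\rho\varsigma B)\sqrt V-\frac{p(1-p)}2\pi^2-\frac p{2(1-p)}(\lambda_1+\rho\varsigma B)^2V\leq0.
\]
So this positive process is a supermartingale, and $\E[X_T^p]\leq\exp(A(T)+B(T)x^2)$ when $X_0=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:elliptic}]
Let $N=\int\Sigma(\xi)\,dW$. Its quadratic variation grows at a bounded rate. Gronwall's inequality gives
\[
 \sup_{s\leq t}|\xi_s-x|\leq C\Big(m(x)t+\sup_{s\leq t}|N_s|\Big),\qquad t\leq T\vee1.
\]
Items i) and ii) of Assumption \ref{ass:factor} follow from the Gaussian tail of the last supremum.

For iii), we use the density bounds of \cite{DM}; see also \cite{MPZ}. Let $\phi_t$ be the flow of the vector field $\mu$. For $0<t\leq1$, the density $p_t(x,\cdot)$ of $\xi^x_t$ satisfies
\[
 C^{-1}t^{-k/2}e^{-C|v-\phi_t(x)|^2/t}\leq p_t(x,v)\leq Ct^{-k/2}e^{-|v-\phi_t(x)|^2/(Ct)}.
\]
Let $t=r^2$, $r\leq1/m(x)$ and $|x-x'|\leq Kr$. Then $\phi_t(x)$ and $\phi_t(x')$ both lie within distance $C(1+K)r$ of $x$. So $p_t(x,\cdot)$ and $p_t(x',\cdot)$ are comparable on $\{|v-x|\leq K'r\}$, with constants depending on $K$ and $K'$. By ii), the complement has probability at most $\delta$ from $x$ when $K'$ is large.

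Finally, consider the Kim--Omberg model with $a<1$. Choose $p$ and $B$ as in the previous proof. Consider $X_t^p\exp(A_0+A_1\xi_t+B\xi_t^2)$, with coefficients evaluated at $T-t$. Maximized over the exposure, its relative drift is a polynomial of degree at most two in $\xi_t$. The quadratic coefficient vanishes by the Riccati equation. The other two vanish when $A_1$ and $A_0$ solve linear equations with zero initial values, and these have solutions on $[0,T]$. The process is then a supermartingale, which gives Assumption \ref{ass:value}.
\end{proof}

\end{document}
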